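# Heat fluctuations of small-noise Doob conditioned processes: a full large deviation principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Doob drift steers a diffusion onto a prescribed point at time $T$. Mamede and Coghi recently proposed a variational formula for the weak-noise generating function of its observables, including the heat dissipated under this control. We show that this heat is almost surely infinite at positive noise strength $\epsilon$, and we determine its fluctuations when the protocol is stopped at $T-\delta$. For nonlinear drifts in any dimension, we prove a full joint large deviation principle for the trajectory, additive observables and heat as $\epsilon,\delta\to0$ with $\epsilon\ln(1/\delta)\to\lambda$. Shocks of the Hamilton–Jacobi solution and non-convex rate functions are allowed. The rate function combines the instanton cost with an explicit terminal cost that is independent of the drift. The scaled cumulant generating function is therefore infinite outside $[-1,1/8]$, and inside this interval the variational formula acquires a term proportional to $\lambda$. We apply the results to Brownian and Ornstein–Uhlenbeck bridges and to a model of biomolecular folding.

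## I. Introduction

A transition that a noisy system would rarely complete by itself can be enforced by a suitable force. Doob's $h$-transform supplies the force whose trajectories are distributed exactly as the spontaneous ones that complete the transition on time [1–3]. If this force is applied as a control, it does work and heat flows into the bath [4]. The distribution of that heat measures the cost of producing the rare event on demand.

Mamede and Coghi [5] studied such questions at weak noise. Treating the conditioned ensemble as a post-selected one, they derived a variational formula for the scaled cumulant generating function (SCGF) of a time-additive observable. Its Legendre transform gives the convex envelope of the rate function. They then applied the formula to the heat, replacing the Doob drift by its zero-noise limit.

For observables with fixed smooth coefficients, the formula is supported by known large deviation principles (LDPs) for bridges [6–8]. The heat is not such an observable, for two reasons. Its integrand blows up at the final time. It also depends on $\epsilon$ and becomes discontinuous wherever two least-action routes to the target compete. The recent bridge LDP of Nilsson and Nyquist [8], for instance, assumes a Doob drift that is locally Lipschitz uniformly in $\epsilon$, which excludes such shocks.

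Here we resolve both difficulties. We obtain the rate function itself, rather than its convex envelope, and show that it differs from the instanton prediction at leading exponential order. The difference persists however slowly the cutoff $\delta$ is removed.

The Gaussian ingredients of our analysis have a history. The link between Hardy's inequality and singular Brownian functionals goes back to Jeulin and Yor [9]. The Laplace transform in Appendix B is due, in equivalent form, to Barczy and Pap [10], and related transforms describe work in harmonic traps of varying stiffness [11]. Linear branches of rate functions caused by extreme eigenvalues or boundary terms are familiar from Gaussian quadratic forms [12] and from long-time heat fluctuations [13]. What we add is the LDP for nonlinear Doob dynamics, through shocks and up to the terminal singularity, together with the proof that the terminal cost is universal.

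In Sec. II we define the controlled process and state the divergence of its heat. Section III contains the LDP and its consequences. In Sec. IV we revisit the three systems of Ref. [5], and Sec. V concludes. The longer proofs are in Appendices A–C.

## II. Doob conditioned processes

Consider the diffusion in $\mathbb R^d$

$$dX_t=F(X_t)\,dt+\sqrt\epsilon\,dW_t,\qquad X_0=x_0,\qquad 0<\epsilon\le1 .\tag{1}$$

A constant invertible diffusion matrix reduces to this case by a linear change of coordinates, which leaves the heat unchanged. We assume only that $F$ is smooth and that

$$x\cdot F(x)\le C(1+|x|^2).\tag{2}$$

In particular, $F$ may be unbounded and non-conservative.

Let $p^\epsilon_\tau(x)$ be the transition density from $x$ to the target $x_f$ in time $\tau$. Throughout, $\tau=T-t$ is the time remaining. With $h_t=p^\epsilon_{T-t}$, the process conditioned on $X_T=x_f$ solves

$$dX_t=\big(F+\epsilon\nabla\ln h_t\big)(X_t)\,dt+\sqrt\epsilon\,dW_t .\tag{3}$$

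We write $\mathbb P$ for its law. For smooth $f$ and $g$ we consider

$$A=\int_0^Tf(X_t)\,dt+\int_0^Tg(X_t)\circ dX_t,\qquad Q_\delta=2\int_0^{T-\delta}\big(F+\epsilon\nabla\ln h_t\big)(X_t)\circ dX_t .\tag{4}$$

Here $Q_\delta$ is the heat dissipated up to time $T-\delta$, normalised as in Ref. [5]. The cutoff cannot be omitted.

**Proposition 1.** *For every fixed $\epsilon$, $Q_\delta/\ln(1/\delta)\to\epsilon d$ almost surely as $\delta\to0$.*

The total heat is thus $+\infty$ on almost every trajectory. The proposition also identifies $\epsilon\ln(1/\delta)$ as the parameter that governs the joint limit.

## III. Small-noise large deviations: instantons and the terminal layer

Let $\mathcal P$ be the set of paths from $x_0$ to $x_f$ on $[0,T]$ with square-integrable derivative, and let

$$\mathcal S[\varphi]=\frac12\int_0^T|\dot\varphi_t-F(\varphi_t)|^2dt$$

be the Freidlin–Wentzell action. Denote by $S(\tau,x)$ the least action from $x$ to $x_f$ in time $\tau$, and put $S_*=S(T,x_0)$. In this notation, the heat SCGF proposed in Ref. [5] is

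$$S_*+\sup_{\varphi\in\mathcal P}\Big\{2s\int_0^T\big(F(\varphi_t)-\nabla S(T-t,\varphi_t)\big)\cdot\dot\varphi_t\,dt-\mathcal S[\varphi]\Big\}.\tag{5}$$

### A. Heat along a path

The function $S$ is locally semiconcave (Appendix A), but $\nabla S$ need not exist along a given path. The one-sided time derivatives always exist, and we set

$$E^\pm(\tau,x)=-\partial_\tau^\pm S(\tau,x),\qquad E^-\le E^+ .$$

Where $S$ is smooth, both equal the conserved energy of the least-action path. They differ on moving shocks. Define

$$Q^\pm[\varphi]=2S_*+2\int_0^TF(\varphi_t)\cdot\dot\varphi_t\,dt+2\int_0^TE^\pm(T-t,\varphi_t)\,dt .\tag{6}$$

By Appendix A, $|E^\pm|\le C(1+|x-x_f|^2/\tau^2)$ for bounded $x$. Hence $Q^\pm$ is finite on $\mathcal P$, by Hardy's inequality

$$\int_0^T\frac{|\psi_\tau|^2}{\tau^2}\,d\tau\le4\int_0^T|\dot\psi_\tau|^2d\tau,\qquad\psi_0=0 .\tag{7}$$

If $S$ is differentiable at almost every point of the path, the chain rule shows that $Q^+=Q^-$ is the heat appearing in (5). A path that follows a shock carries instead the whole interval $[Q^-,Q^+]$ of heat values.

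### B. The large deviation principle

For $s\le1/8$ and $\lambda\ge0$, let

$$\kappa=\sqrt{1-8s},\qquad\Lambda(s)=\frac{\lambda d}{4}(1-\kappa).$$

The terminal cost is

$$K_\lambda(m)=\sup_{-1\le s\le1/8}\{sm-\Lambda(s)\}=\begin{cases}\dfrac{(m-\lambda d)^2}{8m},&m>\lambda d/3,\\[2mm]\dfrac{\lambda d}{2}-m,&m\le\lambda d/3 .\end{cases}\tag{8}$$

In particular, $K_0(m)=\max(m/8,-m)$.

**Theorem 2.** *Let $\epsilon,\delta\to0$ with $\epsilon\ln(1/\delta)\to\lambda\in[0,\infty)$. Under $\mathbb P$, the triple $(X,A,Q_\delta)$ satisfies the LDP in $C([0,T];\mathbb R^d)\times\mathbb R^2$ with speed $1/\epsilon$ and good rate function*

$$\mathcal I(\varphi,a,q)=\mathcal S[\varphi]-S_*+\min_{Q^-[\varphi]\le q'\le Q^+[\varphi]}K_\lambda(q-q')\tag{9}$$

*if $\varphi\in\mathcal P$ and $a=A[\varphi]$, and $\mathcal I=\infty$ otherwise.*

Contracting onto $A$ recovers the variational description of regular observables. Contracting onto the heat gives the rate function

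$$I_\lambda(q)=\inf_{q'}\{J(q')+K_\lambda(q-q')\},\qquad J(q')=\inf\{\mathcal S[\varphi]-S_*:\ Q^-[\varphi]\le q'\le Q^+[\varphi]\}.\tag{10}$$

The instanton cost $J$ carries all the dependence on $F$. The cost $K_\lambda$ belongs to excursions just before the stopping time, which are too small to show in the limiting path but exchange heat of order one.

Equation (10) implies that $I_\lambda$ is finite everywhere and that all its slopes lie in $[-1,1/8]$. The upper value comes from the Hardy constant in (7). The lower value comes from trajectories that are pushed up the stiff Doob trap at time $T-\delta$. Both are present at $\lambda=0$.

### C. The generating function

Define

$$M_{\rm b}(s)=S_*+\sup_{\varphi\in\mathcal P}\Big\{\max_\pm sQ^\pm[\varphi]-\mathcal S[\varphi]\Big\},\tag{11}$$

which is (5) with its ambiguity at shocks resolved. By (10), the Legendre transform of $I_\lambda$ is

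$$M_\lambda(s)=\begin{cases}M_{\rm b}(s)+\dfrac{\lambda d}{4}\big(1-\sqrt{1-8s}\big),&-1\le s\le1/8,\\[1mm]+\infty,&\text{otherwise.}\end{cases}\tag{12}$$

**Corollary 3.** *Take the limit of Theorem 2.*

*(i) If $s\notin[-1,1/8]$, then $\epsilon\ln\mathbb E\,e^{sQ_\delta/\epsilon}\to+\infty$.*

*(ii) If $s\in(-1,1/8)$, the upper and lower limits of $\epsilon\ln\mathbb E[e^{sQ_\delta/\epsilon};\|X\|_\infty\le\varrho]$ both tend to $M_\lambda(s)$ as $\varrho\to\infty$.*

By Varadhan's lemma, the restriction in (ii) can be dropped whenever $\epsilon\ln\mathbb E\,e^{s'Q_\delta/\epsilon}$ is bounded above for some $s'$ with $s'/s>1$. We verify this for the two Gaussian examples below.

For conservative forces the tails can be found without solving for any instanton.

**Corollary 4.** *Let $F=-\nabla u$, $V=|F|^2/2$ and*

$$q_0=2\big(S_*+u(x_0)-u(x_f)\big)-2TV(x_f).$$

*(i) Every path in $\mathcal P$ has $Q^-\ge q_0$. Moreover $M_\lambda(-1)$ is finite, and*

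$$I_\lambda(q)=-q-M_\lambda(-1)\qquad\text{for all }q\le q_0+\lambda d/3 .$$

*(ii) Suppose that $V(z)\le4V(x)+C$ for all $x$ and all $z$ on the segment $[x_f,x]$. Then $M_\lambda(1/8)$ is finite, and*

$$I_\lambda(q)=q/8-M_\lambda(1/8)+o(1)\qquad\text{as }q\to+\infty .$$

*Proof.* The function $\hat S=S+u(x)-u(x_f)$ is the least value of $\int(|\dot\varphi|^2/2+V)\,dt$. Waiting at the target gives $\hat S(\tau+\eta,x)\le\hat S(\tau,x)+\eta V(x_f)$. Thus $E^\pm\ge-V(x_f)$, and (6) gives $Q^-\ge q_0$. For $q\le q_0+\lambda d/3$, only the linear branch of $K_\lambda$ then enters (10). This proves (i).

Rescaling time to $[0,1]$ shows that $\tau\hat S=\inf_\varphi\int_0^1(|\varphi'|^2/2+\tau^2V)$ is non-decreasing in $\tau$. Testing with the straight path, we find

$$E^+\le\frac{\hat S}{\tau}\le\frac{|x-x_f|^2}{2\tau^2}+4V(x)+C .$$

With (7) this yields $Q^+\le8\mathcal S+C$, so $M_\lambda(1/8)<\infty$. Finally, $I_\lambda(q)-q/8$ is non-increasing and has infimum $-M_\lambda(1/8)$. ∎

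## IV. Illustrative examples

### A. Heat dissipated by a Brownian bridge

Take $F=0$ and put $\ell=|x_0-x_f|^2/T$. Equations (B2) and (C1) give the generating function exactly at finite $\epsilon$ and $\delta$. For $s\in(-1,1/8)$, the unrestricted SCGF is therefore

$$M_\lambda(s)=\ell s+\frac{\ell+\lambda d}{4}(1-\kappa).$$

By (7) and the supremum in (8), $\mathcal I$ is jointly convex in $(\varphi,q)$. Hence $I_\lambda$ is the Legendre transform of $M_\lambda$:

$$I_\lambda(q)=\begin{cases}\dfrac{(q-2\ell-\lambda d)^2}{8(q-\ell)},&q>(4\ell+\lambda d)/3,\\[2mm]\dfrac{3\ell+\lambda d}{2}-q,&q\le(4\ell+\lambda d)/3 .\end{cases}\tag{13}$$

Formula (5) gives $\ell s+\ell(1-\kappa)/4$ for every $s\le1/8$, and so assigns infinite cost to $q<\ell$. In fact, already at $\lambda=0$, net absorption of heat has probability $\exp[-(3\ell/2+o(1))/\epsilon]$.

### B. Heat dissipated by an Ornstein–Uhlenbeck bridge

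For $d=1$ and $F=-\gamma x$, let $\psi=x-x_f\cosh\gamma\tau$ and $\Delta=x_0-x_f\cosh\gamma T$. Then

$$\hat S=\gamma\,\frac{(x^2+x_f^2)\cosh\gamma\tau-2xx_f}{2\sinh\gamma\tau},\qquad E^\pm=\frac{\gamma^2\psi^2}{2\sinh^2\gamma\tau}-\frac{\gamma^2x_f^2}{2}.$$

The quantity to be maximised in (11), including the constant $S_*$, becomes

$$sq_0+\frac{\gamma\Delta^2}{2}\coth\gamma T-\frac12\int_0^T\Big[\dot\psi^2+\gamma^2\Big(1-\frac{2s}{\sinh^2\gamma\tau}\Big)\psi^2\Big]d\tau,$$

with $\psi_0=0$ and $\psi_T=\Delta$. It is strictly concave for $s<1/8$, by (7).

The maximiser is the instanton found in Ref. [5]. It reads $\psi_\tau=\Delta\,\chi(\gamma\tau)/\chi(\gamma T)$, where $\chi$ is the solution of $\chi''=(1-2s/\sinh^2z)\chi$ that behaves as $z^\alpha$ at the origin, with $\alpha=(1+\kappa)/2$:

$$\chi(z)=\frac{\tanh^\alpha z}{\cosh z}\;{}_2F_1\Big(\frac{\alpha+1}2,\frac\alpha2+1;\alpha+\frac12;\tanh^2z\Big).$$

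An integration by parts gives the closed form

$$M_{\rm b}(s)=sq_0+\frac{\gamma\Delta^2}{2}\Big[\coth\gamma T-\frac{\chi'(\gamma T)}{\chi(\gamma T)}\Big].\tag{14}$$

The function $\chi$ is positive and analytic in $\kappa$ at $\kappa=0$. Thus (14) stays finite as $s\to1/8$, contrary to the divergence stated in Ref. [5]. For $\Delta\ne0$ it is the derivative that diverges, as $1/\kappa$. The asymptotic slope $1/8$ inferred there is nevertheless correct, by Corollary 4.

The restriction in Corollary 3(ii) is not needed here. Put $\hat R=(x-x_f)^2/2\tau-\hat S$. The explicit formulas give

$$|\hat R|\le C\tau(1+x^2),\qquad-\frac{\gamma^2x^2}{6}-C(1+|x|)\le\partial_\tau\hat R\le C(1+|x|).$$

So $2s\,\partial_\tau\hat R-V\le C$ for $s\in(-1,1/8)$. In the notation of the appendices, the Gaussian transition density and (C1) then give $sQ_\delta+G\le sH+C\delta|Y_\delta|^2+C$. The required moment bound follows from (B2) and Hölder's inequality.

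### C. Folding of a biomolecule

The folding model of Ref. [5] has $u=(x_1^2-1)^2+x_2^2+2x_1x_2$, with $x_0$ and $x_f=-x_0$ its two minima. Assumption (2) holds, so Theorem 2 applies for every $T$, whatever the shock structure of $S$.

To check the hypothesis of Corollary 4(ii), put $a=4x_1^3+2x_2$ and $b=2x_2$. Uniformly in $\theta\in[0,1]$,

$$\nabla u\big(x_f+\theta(x-x_f)\big)=\big(\theta^3a+\theta(1-\theta^2)b,\ \theta b\big)+O(1+x_1^2).$$

The error is $o(|a|+|b|)$ as $|x|\to\infty$. The leading term has squared norm at most $2(a^2+b^2)$, and exactly $a^2+b^2$ at $\theta=1$. The hypothesis follows.

Since $u(x_0)=u(x_f)$ and $V(x_f)=0$, we have $q_0=2S_*>0$. The rate function is therefore exactly linear with slope $-1$ for $q\le2S_*+2\lambda/3$, and it has asymptotic slope $1/8$ on the right.

Every instanton dissipates at least $2S_*$, so $M_{\rm b}$ is strictly increasing on its domain. The minimum marked in the numerical SCGF of Ref. [5, Fig. 4(c)] therefore cannot be a stationary point of the exact variational problem. On the large deviation scale, heat below $2S_*$ is reached only through the terminal layer.

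## V. Conclusion

The heat of a Doob-controlled diffusion has two sources of large fluctuations. One is a change of the macroscopic route, described by the instanton problem with the interval-valued heat (6). The other is the terminal layer, whose cost (8) is the same for all drifts satisfying (2). Their combination gives the full rate function and the corrected generating function (12).

Some questions remain. For a general unbounded drift we have identified the SCGF only with the spatial restriction of Corollary 3(ii), although the LDP itself needs no restriction. The threshold $-1$ is tied to stopping the protocol at $T-\delta$, and another way of ending it may change that value. Extended targets and multiplicative noise are not covered.

## Appendix A: Estimates on the Doob $h$-function

Below, $\tau$ ranges over a bounded interval and $x$ over a compact set. Constants may depend on these sets and on $F$, but not on $\epsilon$, $\delta$ or $\tau$. Put

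$$R^\epsilon(\tau,x)=\epsilon\ln p^\epsilon_\tau(x)+\frac{|x-x_f|^2}{2\tau}+\frac{\epsilon d}2\ln(2\pi\epsilon\tau),\qquad\omega=|x-x_f|+\tau+\sqrt{\epsilon\tau}.$$

### 1. Line integrals along a Brownian bridge

Let $B$ be a standard Brownian bridge from $0$ to $0$ on $[0,1]$, so that $dB=-B\,dv/(1-v)+dW$. The seminorm $N=\int_0^1|B|\,dv/(1-v)$ is almost surely finite, hence has Gaussian tails by Fernique's theorem. For adapted $k$ with $|k|\le c$, the Cauchy–Schwarz inequality gives

$$\ln\mathbb E\,e^{\int k\cdot dB}\le\tfrac12\ln\mathbb E\,e^{2cN}+c^2\le C(c+c^2).\tag{A1}$$

Set $\beta=\sqrt{\epsilon\tau}\,B$. Call a functional

$$\Gamma=\int_0^1a(v,\beta_v)\,dv+\int_0^1k(v,\beta_v)\circ d\beta_v$$

*tame* if $|a|\le C\omega$ and $|k|+|\nabla k|\le C$. Passing to Itô form and using (A1), we obtain for tame $\Gamma$

$$\epsilon\ln\mathbb E\,e^{\pm\Gamma/\epsilon}\le C\omega .\tag{A2}$$

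Let $\mu$ be the law of the Brownian bridge of variance $\epsilon$ from $x_0$ to $x_f$ on $[0,T]$. By Schilder's theorem it satisfies the LDP with good rate function

$$\mathcal S_0[\varphi]=\frac12\int_0^T|\dot\varphi|^2dt-\frac{|x_0-x_f|^2}{2T}$$

on $\mathcal P$, and $+\infty$ elsewhere.

Given $\varphi$, let $\mathcal N_r=\{\|X-\varphi\|_\infty<r\}$. We write $\xi\approx\xi'$ if, for every $c>0$,

$$\lim_{r\to0}\limsup_{\epsilon\to0}\epsilon\ln\mu(\mathcal N_r,\ |\xi-\xi'|>c)=-\infty .$$

For $\varphi\in\mathcal P$ and smooth $g$, with $\delta\to0$ or $\delta=0$,

$$\int_0^{T-\delta}g(X)\circ dX\approx\int_0^Tg(\varphi)\cdot\dot\varphi\,dt .\tag{A3}$$

Indeed, the Itô correction is $O(\epsilon)$ on $\mathcal N_r$. Integration by parts shows that $\int g(\varphi)\cdot dX$ is within $Cr+o(1)$ of the right-hand side. The remaining integrand $g(X)-g(\varphi)$, stopped on leaving the tube, is bounded by $Cr$. By (A1) and Chebyshev's inequality with parameter $1/(r\epsilon)$, its integral exceeds $c$ in modulus with probability at most $2e^{(C-c/r)/\epsilon}$.

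### 2. Compactly supported drifts

For compactly supported $F$, Girsanov's formula for bridges [14] states that $e^{R^\epsilon/\epsilon}=\mathbb E\,e^{G/\epsilon}$, where

$$G=\int_0^1F(Z)\circ dZ-\frac\tau2\int_0^1\big(|F|^2+\epsilon\nabla\cdot F\big)(Z)\,dv,\qquad Z_v=(1-v)x+vx_f+\beta_v .$$

At $(\tau,x)=(T,x_0)$ it also gives $d\mathbb P/d\mu=e^{(G-R^\epsilon)/\epsilon}$.

**Lemma A1.** *Let $F$ have compact support. Then*

$$|R^\epsilon|\le C\omega,\qquad|\partial_\tau R^\epsilon|\le C\omega/\tau .\tag{A4}$$

*On $\tau>0$, $R^\epsilon$ converges locally uniformly to the locally semiconvex function $R=|x-x_f|^2/2\tau-S$. If $(\epsilon_n,\tau_n,x_n)\to(0,\tau,x)$ with $\tau>0$, every limit point of $\partial_\tau R^{\epsilon_n}(\tau_n,x_n)$ lies in $[\partial^-_\tau R,\partial_\tau^+R](\tau,x)$.*

*Proof.* The functional $G$ is tame. The first bound follows from (A2) and $\mathbb Ee^{G/\epsilon}\,\mathbb Ee^{-G/\epsilon}\ge1$.

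Fix $|b|\le1$ and a vector $\xi$ with $|\xi|\le\omega$. For $|\theta|\le1/2$, let $G_\theta$ and $R_\theta$ correspond to the point $(\tau(1+\theta b),x+\theta\xi)$. We write them all in terms of the same $\beta$, through the path

$$(1-v)(x+\theta\xi)+vx_f+\sqrt{1+\theta b}\,\beta_v .$$

Since $F$ has compact support, the integrands vanish unless $|\beta_v|\le C$. They therefore obey the tame bounds uniformly, together with their first two $\theta$-derivatives. It follows that

$$\tilde G=\frac{G_\theta+G_{-\theta}}2-\frac{G_\theta+G_{-\theta}-2G_0}{2\theta^2}$$

is tame, uniformly in $\theta\neq0$. Now

$$G_0=\frac{1-\theta^2}2\,G_\theta+\frac{1-\theta^2}2\,G_{-\theta}+\theta^2\tilde G .$$

Hölder's inequality and (A2) give $R_0\le\frac{1-\theta^2}{2}(R_\theta+R_{-\theta})+C\omega\theta^2$. Since $|R_{\pm\theta}|\le C\omega$,

$$R_\theta+R_{-\theta}-2R_0\ge-C\omega\theta^2 .\tag{A5}$$

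Taking $b=1$ and $\xi=0$ yields $\partial_\tau^2R^\epsilon\ge-C\omega/\tau^2$. Taylor's formula at $\tau\pm\tau/2$, with $|R^\epsilon|\le C\omega$, then gives the second bound in (A4).

Schilder's theorem, (A3), (A2) and Varadhan's lemma give $R^\epsilon\to R$ pointwise. By (A5), adding one fixed quadratic function makes all the $R^\epsilon$ convex near any point with $\tau>0$. The remaining claims follow from two facts about convex functions: pointwise convergence is locally uniform, and limits of subgradients are subgradients [15, Thms. 10.8 and 24.5]. ∎

### 3. General drifts

**Lemma A2.** *Assume (2) and let $\varrho>\max(|x_0|,|x_f|)$. There is a compactly supported $\tilde F$, equal to $F$ on $|x|\le\varrho$, such that on this ball $S=\tilde S$ and*

$$|R^\epsilon-\tilde R^\epsilon|+|\partial_\tau R^\epsilon-\partial_\tau\tilde R^\epsilon|\le Ce^{-1/(\epsilon\tau)} .$$

*Moreover, $\limsup_{\epsilon\to0}\epsilon\ln\mathbb P(\|X\|_\infty\ge\varrho)\to-\infty$ as $\varrho\to\infty$.*

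*Proof.* Multiply $F$ by a smooth cutoff with values in $[0,1]$ that equals $1$ on $|x|\le\varrho'+1$, where $\varrho'$ is large. This preserves (2) with the same constant.

Along either unconditioned process, $\frac12\ln(1+|X|^2)$ has drift bounded above and quadratic variation at most $\epsilon t$. Starting from $|x|\le\varrho+1$, the probability of reaching $|z|=\varrho'$ within time $\tau$ is therefore at most $e^{-m^2/(2\epsilon\tau)}$, where $m\to\infty$ as $\varrho'\to\infty$. Likewise, a deterministic path that does so has action at least $m^2/2\tau$. For large $\varrho'$ this exceeds the action of the straight path, so $S=\tilde S$.

For $|z|=\varrho'$, the transition density from $z$ solves the forward equation near $x_f$, vanishes there initially, and has mass at most one. On cylinders of radius and duration $\epsilon$, this equation rescales to a uniformly parabolic one with bounded coefficients. The local maximum principle [16] gives $p^\epsilon_\tau(z)\le C\epsilon^{-d}$, and the same holds for $\tilde p$.

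The two processes agree until they reach $|z|=\varrho'$. By the strong Markov property, $w=p^\epsilon-\tilde p^\epsilon$ satisfies

$$|w|\le C\epsilon^{-d}e^{-m^2/(2\epsilon\tau)}\qquad\text{on }|x|\le\varrho+1 .$$

It also solves the backward equation there. Interior Schauder estimates [16], on cylinders of radius $c\epsilon\tau$ and duration $c^2\epsilon\tau^2$, bound $|\partial_\tau w|$ on $|x|\le\varrho$ by the same expression times $C/(\epsilon\tau^2)$.

For a lower bound on the densities, restrict Girsanov's formula to $\Omega=\{\sup|\beta|\le1\}$, whose probability is bounded below. On $\Omega$ only the values of $F$ on $|x|\le\varrho+1$ matter, so we may compute $G$ with a cutoff independent of $\varrho'$. From (A2) and

$$\mathbb E[e^{G/\epsilon};\Omega]\ge\mathrm{Prob}(\Omega)^2\big/\,\mathbb Ee^{-G/\epsilon}$$

we get $p^\epsilon,\tilde p^\epsilon\ge e^{-C_\varrho/(\epsilon\tau)}$, with $C_\varrho$ independent of $\varrho'$.

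Finally,

$$\partial_\tau\ln p^\epsilon-\partial_\tau\ln\tilde p^\epsilon=\frac{\partial_\tau w-w\,\partial_\tau\ln\tilde p^\epsilon}{p^\epsilon},$$

and $|\partial_\tau\ln\tilde p^\epsilon|\le C/(\epsilon\tau^2)$ by (A4). Taking $\varrho'$ large proves the comparison. The same estimates give $\mathbb P(\|X\|_\infty\ge\varrho')\le C\epsilon^{-d}e^{-m^2/(2\epsilon T)}/p_T^\epsilon(x_0)$, which proves the last claim. ∎

All conclusions of Lemma A1 therefore hold under (2) alone.

## Appendix B: The terminal layer

We work under $\mu$, in the limit of Theorem 2. Put $Y_\tau=X_{T-\tau}-x_f$ and

$$H^\eta=\int_\delta^\eta\frac{|Y_\tau|^2}{\tau^2}d\tau-\frac{|Y_\delta|^2}\delta,\qquad H=H^T,\qquad H^+=\int_\delta^T\frac{|Y_\tau|^2}{\tau^2}d\tau .\tag{B1}$$

For $\varphi\in\mathcal P$, write $\psi_\tau=\varphi_{T-\tau}-x_f$ and $H[\varphi]=\int_0^T|\psi_\tau|^2\tau^{-2}d\tau$.

For $s\in(-1,1/8)$ and $L=\ln(\eta/\delta)$, we have (cf. Ref. [10])

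$$\mathbb E_\mu\big[e^{sH^\eta/\epsilon}\,\big|\,Y_\eta\big]=\Phi(L)^{-d/2}\exp\Big(-\frac{\Phi'(L)}{\Phi(L)}\frac{|Y_\eta|^2}{2\epsilon\eta}\Big),\tag{B2}$$

$$\Phi(L)=\frac{(3-\kappa)(1+\kappa)}{4\kappa}e^{-(1-\kappa)L/2}-\frac{(1-\kappa)(3+\kappa)}{4\kappa}e^{-(1+\kappa)L/2}.$$

To verify this, insert the right-hand side into the Feynman–Kac equation

$$\partial_\eta w=\frac\epsilon2\nabla^2w-\frac y\eta\cdot\nabla w+\frac{s|y|^2}{\epsilon\eta^2}w,\qquad w|_{\eta=\delta}=e^{-s|y|^2/\epsilon\delta}.$$

It reduces to $\Phi''+\Phi'+2s\Phi=0$ with $\Phi(0)=1$ and $\Phi'(0)=2s$.

Since $0<\kappa<3$, the function $e^{(1-\kappa)L/2}\Phi$ moves monotonically from $1$ to a positive limit, so $\Phi>0$. The associated local martingale is the Girsanov density of a linear change of drift, hence a true martingale. This proves (B2).

At fixed $\eta$, and locally uniformly in $Y_\eta$, it follows that

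$$\epsilon\ln\mathbb E_\mu\big[e^{sH^\eta/\epsilon}\,\big|\,Y_\eta\big]\to\Lambda(s)+\frac{1-\kappa}4\frac{|Y_\eta|^2}\eta .\tag{B3}$$

The variable $Y_\delta$ is Gaussian, with mean $O(\delta)$ and covariance at most $\epsilon\delta$. Since $H^+=H+|Y_\delta|^2/\delta$, we also have

$$\limsup\epsilon\ln\mathbb E_\mu e^{\theta H^+/\epsilon}<\infty\qquad\text{for small }\theta>0 .\tag{B4}$$

**Lemma B1.** *Fix $\eta$, and let $\Xi$ be $H^\eta$ evaluated on a standard Brownian bridge from $0$ to $0$ on $[0,\eta]$. For all $m\in\mathbb R$ and $c>0$,*

$$\liminf\epsilon\ln\mathrm{Prob}(|\epsilon\Xi-m|<c)\ge-K_\lambda(m).$$

*Proof.* We split off the extreme eigenvalues, an idea taken from Ref. [12]. Write $\Xi=\sum_j\nu_j\zeta_j^2$ with independent standard Gaussians $\zeta_j$. The extreme eigenvalues $\nu_\pm$ are the supremum and infimum of $H^\eta(\psi)/\int|\dot\psi|^2$ over paths vanishing at $0$ and $\eta$.

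Finiteness of (B2) gives $-1/2\le\nu_-\le\nu_+\le4$. The constant in (7) is sharp on functions compactly supported in $(0,\eta)$, so $\nu_+\to4$.

For the other edge, take $\psi=\min(\tau/\delta,\delta/\tau)-\delta\tau/\eta^2$ in one coordinate. It has $\int\dot\psi^2\sim4/(3\delta)$ and $H^\eta\sim-2/(3\delta)$. Hence $\nu_-\to-1/2$.

Let $\Xi'=\Xi-\nu_+\zeta_+^2-\nu_-\zeta_-^2$. For $s\in(-1,1/8)$, removing these two terms changes the generating function by a factor bounded away from $0$ and $\infty$. So $\epsilon\ln\mathbb Ee^{s\Xi'}\to\Lambda(s)$. By exponential tilting, $\epsilon\Xi'$ lies near $\Lambda'(s)=\lambda d/\kappa$ at a cost of at most $s\Lambda'(s)-\Lambda(s)$.

Independently, $\epsilon\nu_+\zeta_+^2$ lies near $m'\ge0$ at cost $m'/8$, and $\epsilon\nu_-\zeta_-^2$ lies near $m'\le0$ at cost $-m'$. There are three cases.

- If $\lambda=0$, take $s=0$ and $m'=m$.
- If $\lambda>0$ and $m>\lambda d/3$, solve $\Lambda'(s)=m$ and take $m'=0$.
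- If $\lambda>0$ and $m\le\lambda d/3$, take $m'=m-\Lambda'(s)$ and let $s\downarrow-1$.

In each case the total cost is $K_\lambda(m)$. ∎

**Lemma B2.** *For $\varphi\in\mathcal P$ and $m\in\mathbb R$, the upper and lower limits of*

$$\epsilon\ln\mu\big(\mathcal N_r,\ |H-H[\varphi]-m|<r\big)$$

*both tend to $-\mathcal S_0[\varphi]-K_\lambda(m)$ as $r\to0$.*

*Proof of the upper bound.* Fix $\eta$ and $s\in(-1,1/8)$. On the event considered, $H^\eta$ differs from $m+\int_0^\eta|\psi|^2\tau^{-2}d\tau$ by an amount that vanishes with $r$.

Keep the tube constraint only on $[\eta,T]$, and apply Chebyshev's inequality conditionally on that part of the path. By the Markov property, (B3) and Schilder's theorem, the limit as $r\to0$ is at most

$$-\frac12\int_\eta^T|\dot\psi|^2-\frac{|\psi_\eta|^2}{2\eta}+\frac{|\psi_T|^2}{2T}-s\Big(m+\int_0^\eta\frac{|\psi|^2}{\tau^2}\Big)+\Lambda(s)+\frac{1-\kappa}4\frac{|\psi_\eta|^2}\eta .$$

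Since $|\psi_\eta|^2/\eta\le\int_0^\eta|\dot\psi|^2\to0$, letting $\eta\to0$ and optimising over $s$ gives the bound.

*Proof of the lower bound.* Both $\mathcal S_0$ and $H[\cdot]$ are continuous in the $H^1$ norm, by (7). By density we may assume that $\psi=0$ on $[0,\eta]$ for all small $\eta$.

On that interval write $Y_\tau=\tau Y_\eta/\eta+\sqrt\epsilon B_\tau$, where the bridge $B$ is independent of the path on $[\eta,T]$. Then

$$H^\eta=\epsilon\Xi+\frac{2\sqrt\epsilon}\eta Y_\eta\cdot\Big(\int_\delta^\eta\frac{B_\tau}\tau d\tau-B_\delta\Big)+\frac{\eta-2\delta}{\eta^2}|Y_\eta|^2 .$$

Let $N'=\sup|B|+\int_0^\eta|B_\tau|\,d\tau/\tau$. Scaling and Fernique's theorem give $\mathrm{Prob}(\sqrt\epsilon N'>r/2)\le Ce^{-cr^2/(\epsilon\eta)}$.

Choose $\eta$ so small that $cr^2/\eta>K_\lambda(m)$. By Lemma B1, the event

$$\{|\epsilon\Xi-m|<r/2,\ \sqrt\epsilon N'\le r/2\}$$

then costs at most $K_\lambda(m)$. The independent event $\{\sup_{[\eta,T]}|Y-\psi|<r'\}$ costs at most $\mathcal S_0[\varphi]$. For small $r'$, their intersection is contained in the event of the lemma. ∎

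## Appendix C: Proofs of the main results

By the definition of $R^\epsilon$, we have $\epsilon\nabla\ln h_t=-(x-x_f)/\tau+\nabla R^\epsilon$. The Stratonovich chain rule gives the exact identity

$$\begin{aligned}Q_\delta={}&H+\frac{|x_0-x_f|^2}T-2R^\epsilon(T,x_0)+2R^\epsilon(\delta,X_{T-\delta})\\&+2\int_0^{T-\delta}F(X)\circ dX+2\int_\delta^T\partial_\tau R^\epsilon(\tau,X_{T-\tau})\,d\tau .\end{aligned}\tag{C1}$$

On $\{\|X\|_\infty\le\varrho\}$, (A4) and the Cauchy–Schwarz inequality give, for $\delta\le\eta\le T$,

$$\int_\delta^\eta|\partial_\tau R^\epsilon(\tau,X_{T-\tau})|\,d\tau\le C\sqrt\eta\,\big(1+\sqrt{H^+}\big).\tag{C2}$$

### 1. Proof of Theorem 2

**Step 1: reduction and tightness.** On $\{\|X\|_\infty<\varrho\}$, the bridge laws for $F$ and for the drift $\tilde F$ of Lemma A2 differ by the factor $\tilde p_T^\epsilon(x_0)/p_T^\epsilon(x_0)\to1$. By (C1), the two heats differ by $o(1)$ uniformly there. The functionals in (9) coincide on that ball, and the cost of leaving it tends to infinity with $\varrho$. We may therefore take $F$, $f$ and $g$ compactly supported.

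By (A2) and the Cauchy–Schwarz inequality, every event $\mathcal E$ satisfies

$$\mathbb P(\mathcal E)\le e^{C/\epsilon}\mu(\mathcal E)^{1/2}.\tag{C3}$$

Exponential tightness of $(X,A,Q_\delta)$ follows from (C3), Schilder's theorem, (A1), (B2), (B4), (C1) and (C2).

It remains to show that the upper and lower exponential rates of shrinking neighbourhoods of each point $(\varphi,a,q)$ both equal $-\mathcal I$. This yields the weak LDP, and exponential tightness upgrades it to a full LDP with a good rate function [17, Thm. 4.1.11 and Lemma 1.2.18].

If $\varphi\notin\mathcal P$ or $a\ne A[\varphi]$, the rate is $-\infty$ by Schilder's theorem, (A3) and (C3). From now on let $\varphi\in\mathcal P$ and $a=A[\varphi]$. Then $A\approx a$.

**Step 2: change of measure.** By (A3), $G\approx G[\varphi]:=\int_0^T(F\cdot\dot\varphi-|F|^2/2)\,dt$. Moreover,

$$\mathcal S_0[\varphi]-G[\varphi]+R(T,x_0)=\mathcal S[\varphi]-S_* .$$

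Exceptional events remain negligible under $\mathbb P$ by (C3). Thus Lemma B2 holds for $\mathbb P$, with $\mathcal S-S_*$ in place of $\mathcal S_0$.

**Step 3: the heat near a path.** We claim that

$$\operatorname{dist}\Big(Q_\delta-H+H[\varphi],\ \big[Q^-[\varphi],Q^+[\varphi]\big]\Big)\approx0 .\tag{C4}$$

In (C1), the term $R^\epsilon(T,x_0)$ converges, the term $R^\epsilon(\delta,X_{T-\delta})$ is $O(r)+o(1)$ by (A4), and the line integral is covered by (A3).

Split the last integral at $\eta$. By (C2) and (B4), for small $\eta$ the part on $[\delta,\eta]$ is arbitrarily small outside an event of arbitrarily large cost.

On $[\eta,T]$ the integrand is bounded. Apply Lemma A1 and Fatou's lemma along any sequence of paths converging uniformly to $\varphi$. As $\epsilon,r\to0$, this part then lies, uniformly on $\mathcal N_r$, within $o(1)$ of the interval with endpoints

$$2\int_\eta^T\partial_\tau^\pm R(\tau,\varphi_{T-\tau})\,d\tau .$$

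Since $2\partial_\tau^\pm R=2E^\pm-|x-x_f|^2/\tau^2$, letting $\eta\to0$ proves (C4).

**Step 4: upper bound.** Fix $c>0$. By (C4), for small $r$ the event $\{\mathcal N_r,\ |Q_\delta-q|<r\}$ forces

$$H-H[\varphi]\in\big[q-Q^+[\varphi]-c,\ q-Q^-[\varphi]+c\big],$$

up to an event of arbitrarily large cost. Cover this compact interval by finitely many small intervals and use Step 2. Letting $c\to0$ gives the upper bound $-\mathcal I$, since $K_\lambda$ is continuous.

**Step 5: lower bound.** Let $q'\in[Q^-[\varphi],Q^+[\varphi]]$. We construct paths $\varphi^n$ for which both $Q^+$ and $Q^-$ tend to $q'$, by changing only the timing of $\varphi$.

For $\theta\in[0,T]$, let $Q_\theta$ be (6) evaluated with $E^+$ for $\tau<\theta$ and $E^-$ for $\tau>\theta$. It is continuous in $\theta$ and runs from $Q^-$ to $Q^+$. Choose $\theta$ with $Q_\theta=q'$.

For large $n$, the map

$$\sigma_n(\tau)=\tau+\tfrac1n\,\tau(T-\tau)(\theta-\tau)$$

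is a diffeomorphism of $[0,T]$, and it tends to the identity in $C^1$. Define $\varphi^n$ by $\psi^n=\psi\circ\sigma_n^{-1}$. Then $\varphi^n\to\varphi$ uniformly. A change of variables shows that $\mathcal S$, $A$ and $\int F\cdot d\varphi$ converge, and that

$$\int_0^TE^\pm(\tau,\varphi^n_{T-\tau})\,d\tau=\int_0^TE^\pm\big(\sigma_n(\tau),\varphi_{T-\tau}\big)\,\sigma_n'(\tau)\,d\tau .$$

Now $\sigma_n(\tau)\downarrow\tau$ for $0<\tau<\theta$, and $\sigma_n(\tau)\uparrow\tau$ for $\theta<\tau<T$. Both one-sided derivatives of a semiconcave function converge to the right derivative when the point is approached from the right, and to the left derivative from the left.

For either sign, the integrand therefore tends to $E^+$ on $(0,\theta)$ and to $E^-$ on $(\theta,T)$. It is dominated by $C(1+|\psi_\tau|^2/\tau^2)$, which is integrable by (7). Hence $Q^\pm[\varphi^n]\to q'$.

Apply Steps 2 and 3 at $\varphi^n$ with $m=q-q'$. For large $n$, any given neighbourhood of $(\varphi,a,q)$ has lower exponential rate at least $-\mathcal S[\varphi^n]+S_*-K_\lambda(q-q')$. Letting $n\to\infty$ and optimising over $q'$ completes the proof. ∎

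### 2. Proof of Corollary 3

The lower bound in Varadhan's lemma needs no moment condition [17, Lemma 4.3.4]. Together with (12), it gives (i).

For (ii), fix $\varrho$ and replace $F$ by $\tilde F$ as in Step 1. For any $\theta>0$, (C1) and (C2) give, on $\{\|X\|_\infty\le\varrho\}$,

$$\Big|Q_\delta-H-2\int_0^{T-\delta}F\circ dX\Big|\le C_\theta+\theta H^+ .$$

Let $s'\in(-1,1/8)$. Apply Hölder's inequality under $\mu$, giving the factor $e^{s'H/\epsilon}$ an exponent close enough to one that (B2) still applies. For small $\theta$, the other factors are controlled by (B4) and (A1). Thus $\epsilon\ln\mathbb E[e^{s'Q_\delta/\epsilon};\|X\|_\infty\le\varrho]$ is bounded above.

Varadhan's lemma now bounds the upper and lower limits by the suprema of $sq-\mathcal I$ over paths in the closed and open ball, respectively. Both suprema tend to $M_\lambda(s)$ as $\varrho\to\infty$. ∎

### 3. Proof of Proposition 1

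Paths are bounded, and $\mathbb P\ll\mu$ on every bounded set of paths. Under $\mu$, the law of $Y$ on $[0,T/2]$ is equivalent to that of $\sqrt\epsilon\,W$.

The process $e^{v/2}W(e^{-v})$ is a stationary Ornstein–Uhlenbeck process with mean square $d$. The ergodic theorem gives $H^+\sim\epsilon d\ln(1/\delta)$ almost surely.

The law of the iterated logarithm gives $|Y_\delta|^2/\delta=O(\ln\ln(1/\delta))$ and $\int_0^T|Y_\tau|\,d\tau/\tau<\infty$. By (A4), all terms of (C1) other than $H$ then stay bounded as $\delta\to0$. ∎
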